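\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\COFIN}{\mathrm{COFIN}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ot}[1]{\mathbin{\tilde{\otimes}_{#1}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{pf}{\noindent{\sc Proof}:\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Total accessibility of injective operator ideals\\ by squaring a trace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Oertel proved that $\cA^{\ast inj}$ is totally accessible whenever
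$\cA$ is a maximal Banach ideal with $\cD_2\subseteq\cA\subseteq\cL_1$ which
satisfies one of two conditions of \emph{tensor stability}. We give one short
proof for both conditions (theorem 4.1). The norm which has to be estimated is
written as a single trace (lemma 3.1), and the identity
$\tr(V\otimes V)=(\tr V)^2$ then replaces any constant in the estimate by its
square root (prop.\ 3.1). Grothendieck's inequality provides a constant to
start from (lemma 4.1). We also observe that the first stability condition is
never met by such an ideal $\cA$ (prop.\ 5.1), whereas the second one can be met.

\medskip
\noindent\emph{Key words and phrases:} accessibility, Grothendieck's
inequality, injective operator ideals, tensor stability, trace duality

\medskip
\noindent\emph{2020 Mathematics Subject Classification:} primary 46M05, 47L20;
secondary 47A80.
\end{abstract}

\section{Introduction}

A Banach ideal is totally accessible if the ideal norm of every finite rank
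operator can be computed from factorizations through finite dimensional spaces.
By an example of Pisier (see \cite{df}, 31.6), a maximal Banach ideal may fail
to have this property. The main results of Oertel's paper \cite{oe}, theorems
4.1 and 4.2 there, state that $\cA^{\ast inj}$ does have it if
$\cD_2\subseteq\cA\subseteq\cL_1$ and if a suitable pair of mutually adjoint
ideals is metrically tensorstable. The purpose of this note is to prove these
results directly from the definitions.

The general plan is Oertel's: Grothendieck's inequality gives an estimate with
a constant, and tensor powers remove the constant. (For this use of tensor
powers see also \cite{cdr} and \cite{df}, \S34.) In \cite{oe} the plan is
carried out twice, first for the absolutely summing norm and then for the
integral norm of a composition. One therefore has to know that these norms are
multiplicative on tensor products, and one has to translate the resulting
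inclusions back into accessibility. The translation uses conjugates, products,
quotients and regular hulls of ideals, the cyclic composition theorem, and the
representation theorems for minimal and maximal ideals.

We apply the tensor power argument to the \emph{trace} instead. Its
multiplicativity is linear algebra, and the inequality which we improve is the
one that defines accessibility, so none of the tools just listed is needed.
Apart from the basic facts recalled in section 2, the proof uses the
Hahn--Banach theorem, the weak principle of local reflexivity and
Grothendieck's inequality. It is contained in sections 3 and 4, it covers both
theorems at once, and it does not require the tensor norm to be finitely
generated. Section 5, which is not needed for the proof, examines the hypotheses.

\section{On Banach ideals and their finite dimensional norms}

We follow the notation of \cite{df}, \cite{oe} and \cite{p}. The scalars are
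real or complex. $\FIN$ is the class of finite dimensional Banach spaces, and
$\FIN(E)$ and $\COFIN(E)$ are the sets of finite dimensional and of closed
finite codimensional subspaces of $E$. Inclusions are denoted by $J_M$ and
quotient maps by $Q_L$.

Let $(\cB,\bB)$ be a Banach ideal. For a finite rank operator $T:E\to F$ put
\[
\bB^\circ(T):=\inf\{\bB(S)\mid T=J_MSQ_L,\ L\in\COFIN(E),\ M\in\FIN(F)\}.
\]
Then $\bB(T)\le\bB^\circ(T)$, and $\cB$ is \emph{totally accessible} if
equality always holds. Shrinking $L$ or enlarging $M$ does not increase
$\bB(S)$. Hence $\bB^\circ$ is a norm, and one may take $M=F$ if $F\in\FIN$.
Passing to the induced maps on quotients and subspaces, we also see that
\begin{equation}\label{ideal}
\bB^\circ(bSa)\le\|b\|\,\bB(S)\,\|a\|
\quad\text{if $S$ acts between finite dimensional spaces.}
\end{equation}
The \emph{adjoint} ideal $\cB^\ast$ consists of the operators $U:F\to E$ for which
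\[
\bB^\ast(U):=\sup\{|\tr(J_MSQ_LU)|\mid S:E/L\to M,\ \bB(S)\le1\}
\]
is finite, where $L\in\COFIN(E)$ and $M\in\FIN(F)$. So, by definition,
\begin{equation}\label{trace}
|\tr(TU)|\le\bB^\circ(T)\,\bB^\ast(U).
\end{equation}
If $\cB$ is \emph{maximal}, then $\cB^{\ast\ast}=\cB$ isometrically, and
$\bB(T)=\sup\{\bB(TJ_M)\mid M\in\FIN(E)\}$.

The \emph{injective hull} $\cB^{inj}$ has the norm $\bB^{inj}(T):=\bB(JT)$,
where $J:F\to\ell_\infty(B_{F'})$ is the canonical isometry. By the metric
extension property of $\ell_\infty$-spaces, $\bB^{inj}$ and $\bB$ agree on
operators with values in $\ell_\infty^m$, and
\begin{equation}\label{inj}
\bB^{inj}(T)\le\bB^{inj}(T_1)\quad\text{if $\|Tx\|\le\|T_1x\|$ for all $x$.}
\end{equation}
For a maximal Banach ideal $\cA$, the ideals $\cA^\ast$ and $\cA^{\ast inj}$
are maximal. The left projective associate of $\cA$ is
$\backslash\cA=(\cA^{\ast inj})^\ast$, so that
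$(\backslash\cA)^\ast=\cA^{\ast inj}$ (cf.\ \cite{df}, \S20).

A \emph{tensor norm} $\gamma$ satisfies $\varepsilon\le\gamma\le\pi$ and has
the metric mapping property. The ideal $\cB$ is \emph{metrically
$\gamma$-tensorstable} if, for all $S,T\in\cB$,
\[
S\ot{\gamma}T\in\cB\quad\text{and}\quad\bB(S\ot{\gamma}T)\le\bB(S)\,\bB(T).
\]

Three special ideals will occur. $\cL_2$ is the maximal injective ideal of
operators which factor through a Hilbert space, and $\cD_2=\cL_2^\ast$ is the
ideal of $2$-dominated operators. $\cL_1$ consists of the operators $E\to F$
which, as maps into $F''$, factor through some $L_1(\mu)$. Both $\cL_1$ and
$\cL_2$ carry their factorization norms. An inclusion between Banach ideals is
always bounded, with a constant independent of the spaces (\cite{p}, 6.1.6).

Finally, we state the two classical theorems which we use.
\begin{itemize}
\item \emph{Weak local reflexivity} (\cite{df}, \S6). Let $M\in\FIN$,
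$v\in\cL(M,X'')$, $W\in\FIN(X')$ and $\delta>0$. There is $v_0\in\cL(M,X)$ with
$\|v_0\|\le(1+\delta)\|v\|$ and $\langle v_0y,x'\rangle=\langle x',vy\rangle$
for all $y\in M$, $x'\in W$.
\item \emph{Grothendieck's inequality} (\cite{gr}; \cite{df}, 23.10). If $v$ is
an operator from $L_1(\mu)$ to a Hilbert space and $x_1,\dots,x_m\in L_1(\mu)$, then
\[
\sum_i\|vx_i\|\le K_G\,\|v\|\sup_{|t_i|\le1}\Big\|\sum_it_ix_i\Big\|.
\]
\end{itemize}

\section{Tensor squares and accessibility}

We first express $\bB^\circ(T)$ as a trace. The following lemma is a special
case of the standard duality theory of maximal ideals (cf.\ \cite{df}, \S17),
which also underlies theorem 3.1 of \cite{oe}. We include a direct proof.

\begin{lemma}
Let $(\cB,\bB)$ be a maximal Banach ideal, $E$ a Banach space, $N\in\FIN$ and
$T\in\cL(E,N)$. Then $\bB(T'')\le\bB(T)$, and there is $U\in\cL(N,E'')$ with
\[
\bB^\ast(U)\le1\quad\text{and}\quad\tr(T''U)=\bB^\circ(T).
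\]
\end{lemma}

\begin{pf}
Let $\delta>0$ and $M\in\FIN(E'')$. Local reflexivity, with $v=J_M$ and
$W=T'(N')$, gives $T''J_M=Tv_0$ with $\|v_0\|\le1+\delta$. Hence
$\bB(T'')\le\bB(T)$ by maximality.

By the Hahn--Banach theorem there is a linear functional $\varphi$ on
$\cL(E,N)=E'\otimes N$ with $|\varphi|\le\bB^\circ$ and
$\varphi(T)=\bB^\circ(T)$. Define $U:N\to E''$ by
$\langle x',Uy\rangle:=\varphi(x'\otimes y)$. Then $\varphi(R)=\tr(R''U)$ for
$R$ of rank one, and therefore for all $R\in\cL(E,N)$.

To estimate $\bB^\ast(U)$, let $L\in\COFIN(E'')$ and $S:E''/L\to N$. Apply
local reflexivity to $X=E'$, $v=Q_L'$ and $W=U(N)$. The resulting map
$v_0:(E''/L)'\to E'$ is the dual of an operator $a:E\to E''/L$ with
$\|a\|\le1+\delta$ and $a''U=Q_LU$. By (\ref{ideal}),
\[
|\tr(SQ_LU)|=|\varphi(Sa)|\le\bB^\circ(Sa)\le(1+\delta)\,\bB(S).
\]
Thus $\bB^\ast(U)\le1$.
\end{pf}

\noindent Squaring this trace yields

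\begin{prop}
Let $\gamma$ be a tensor norm and $(\cB,\bB)$ a maximal Banach ideal such that
$\cB$ and $\cB^\ast$ are metrically $\gamma$-tensorstable. Let
$\mathsf{N}\subseteq\FIN$ be a class which contains $N\otimes_\gamma N$
whenever it contains $N$. If there is a constant $c$ such that
\begin{equation}\label{quasi}
\bB^\circ(T)\le c\,\bB(T)
\end{equation}
for all Banach spaces $E$, all $N\in\mathsf{N}$ and all $T\in\cL(E,N)$, then
the same is true with $c=1$.
\end{prop}

\begin{pf}
Given $T$, choose $U$ as in lemma 3.1. By (\ref{trace}), (\ref{quasi}) and
tensor stability,
\begin{align*}
\bB^\circ(T)^2=\big(\tr(T''U)\big)^2
&=\tr\big((T''\ot{\gamma}T'')(U\ot{\gamma}U)\big)\\
&\le c\,\bB(T''\ot{\gamma}T'')\,\bB^\ast(U\ot{\gamma}U)\\
&\le c\,\bB(T'')^2\,\bB^\ast(U)^2\ \le\ c\,\bB(T)^2.
\end{align*}
So $c$ may be replaced by $c^{1/2}$, hence by $c^{1/2^n}$ for every $n$, and
hence by $1$.
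\end{pf}

\section{Ideals between $\cD_2$ and $\cL_1$}

It remains to find some constant in (\ref{quasi}). It exists because the norm
of $\cA^{\ast inj}$ is equivalent to $\bL_2$. This equivalence appears, partly
in adjoint form, in the discussion before lemma 4.3 of \cite{oe}. We prove what
we need of it.

\begin{lemma}
Let $(\cA,\bA)$ be a Banach ideal with $\cD_2\subseteq\cA\subseteq\cL_1$, and
let $\cC:=\cA^{\ast inj}$. There is a constant $c$ such that
$\bC^\circ(T)\le c\,\bC(T)$ for every finite rank operator $T$.
\end{lemma}

\begin{pf}
Choose $c_1,c_2$ with $\bL_1\le c_1\bA$ and $\bA\le c_2\bD_2$. The second
inequality gives $\bL_2=\bD_2^\ast\le c_2\bA^\ast$, and since $\cL_2$ is injective,
\begin{equation}\label{lower}
\bL_2\le c_2\,\bC.
\end{equation}
Let $H$ be a finite dimensional Hilbert space, and choose $j:H\to\ell_\infty^m$
with $\|h\|\le\|jh\|\le2\|h\|$ for all $h\in H$. If $S:\ell_\infty^m\to H$
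factors as $S=vu$ through $L_1(\mu)$, then Grothendieck's inequality, applied
to the vectors $ue_i$, gives
\[
|\tr(Sj)|=|\tr(jS)|\le2\sum_i\|Se_i\|\le2K_G\,\|v\|\,\|u\|.
\]
Hence $|\tr(Sj)|\le2K_Gc_1\bA(S)$ for all $S$, and by (\ref{inj}),
\begin{equation}\label{upper}
\bC(id_H)\le\bC(j)=\bA^\ast(j)\le2K_Gc_1.
\end{equation}
Now let $T:E\to F$ have finite rank, and let $T=ba$ be a factorization through
a Hilbert space $H$. Replace $H$ by the closure of $a(E)$, and then divide by
the kernel of $b$. This makes $H$ finite dimensional and does not increase
$\|a\|$ or $\|b\|$. By (\ref{ideal}) and (\ref{upper}),
$\bC^\circ(T)\le2K_Gc_1\|b\|\,\|a\|$. Taking the infimum and using
(\ref{lower}), we obtain the claim with $c=2K_Gc_1c_2$.
\end{pf}

\noindent We can now prove the main result. Case (a) is theorem 4.1 of
\cite{oe}, and case (b), for finitely generated $\gamma$, is theorem 4.2 of \cite{oe}.

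\begin{theorem}[Oertel]
Let $(\cA,\bA)$ be a maximal Banach ideal with
$\cD_2\subseteq\cA\subseteq\cL_1$. Assume one of the following:
\begin{itemize}
\item[(a)] $\cA^\ast$ and $\cA$ are metrically $\varepsilon$-tensorstable;
\item[(b)] $(\backslash\cA)^\ast$ and $\backslash\cA$ are metrically
$\gamma$-tensorstable for some tensor norm $\gamma$.
\end{itemize}
Then $\cC:=\cA^{\ast inj}=(\backslash\cA)^\ast$ is totally accessible.
\end{theorem}

\begin{pf}
In case (a) let $\cB:=\cA^\ast$, $\gamma:=\varepsilon$ and
$\mathsf{N}:=\{\ell_\infty^m\mid m\ge1\}$, and recall that
$\ell_\infty^m\otimes_\varepsilon\ell_\infty^m=\ell_\infty^{m^2}$. In case (b)
let $\cB:=\cC$ and $\mathsf{N}:=\FIN$. In both cases $\bB=\bC$, and hence
$\bB^\circ=\bC^\circ$, on operators with values in a space of $\mathsf{N}$. So
lemma 4.1 and prop.\ 3.1 show that $\bC^\circ=\bC$ on these operators, in
particular on all operators with values in some $\ell_\infty^m$.

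Let $T:E\to F$ have finite rank, let $M:=T(E)$ and $\delta>0$. Choose
$j:M\to\ell_\infty^m$ with $\|y\|\le\|jy\|\le(1+\delta)\|y\|$ for all $y\in M$.
By the first paragraph and (\ref{inj}), there are $L\in\COFIN(E)$ and
$S:E/L\to\ell_\infty^m$ with
\[
jT=SQ_L\quad\text{and}\quad
\bC(S)\le(1+\delta)\,\bC(jT)\le(1+\delta)^2\,\bC(T).
\]
Since $j$ is one-to-one, $T$ vanishes on $L$. Thus $T=J_MS_0Q_L$ with $jS_0=S$,
and (\ref{inj}) gives $\bC(S_0)\le\bC(S)\le(1+\delta)^2\,\bC(T)$.
\end{pf}

\section{On the two stability conditions}

Although the proof treats (a) and (b) alike, the two conditions are quite
different in scope. The estimates (\ref{lower}) and (\ref{upper}) rule out (a)
altogether, which gives a second proof of that case.

\begin{prop}
If $(\cA,\bA)$ is a Banach ideal with $\cD_2\subseteq\cA\subseteq\cL_1$, then
$\cA^\ast$ is not metrically $\varepsilon$-tensorstable.
\end{prop}

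\begin{pf}
Suppose that it is. Take $j:\ell_2^n\to\ell_\infty^m$ as in (\ref{upper}), and
let $X:=\ell_2^n\otimes_\varepsilon\ell_2^n$. Since $\varepsilon$ respects
subspaces, $\|z\|\le\|(j\ot{\varepsilon}j)z\|$ for all $z\in X$. By
(\ref{lower}), (\ref{inj}) and (\ref{upper}),
\[
\bL_2(id_X)\le c_2\,\bA^\ast(j\ot{\varepsilon}j)\le c_2\,(2K_Gc_1)^2.
\]
But the tensors $e_i\otimes e_i$ span an isometric copy of $\ell_\infty^n$ in
$X$, so that $\bL_2(id_X)\ge\sqrt n$. For large $n$ this is a contradiction.
\end{pf}

\noindent{\bf Remark:} Condition (b) holds for $\cA=\cD_2$ and any tensor norm
$\gamma$ which is the Hilbert--Schmidt norm on pairs of Hilbert spaces, for
instance $g_2$ (cf.\ \cite{df}, \S26). Here $(\backslash\cA)^\ast=\cL_2$, which
is metrically $\gamma$-tensorstable because Hilbert space factorizations can be
tensored, and $\backslash\cA=\cD_2$. By the factorization theorems of
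Kwapie\'n and Pietsch (cf.\ \cite{df}, \S19), $\bD_2(U)$ is the infimum of
$\|b\|\,\|w\|\,\|a\|$ over all factorizations of $U:E\to F\subseteq F''$ of the form
\[
E\xrightarrow{a}L_\infty(\mu)\hookrightarrow L_2(\mu)\xrightarrow{w}
L_2(\nu)\hookrightarrow L_1(\nu)\xrightarrow{b}F''
\]
with probability measures $\mu$ and $\nu$. Tensor two such diagrams, using the
product measures, and compose with the contraction
$F_1''\ot{\pi}F_2''\to(F_1\ot{\pi}F_2)''$ given by the Arens extension of
bilinear forms. The result is a diagram of the same form for
$U_1\otimes U_2:E_1\ot{\varepsilon}E_2\to F_1\ot{\pi}F_2$. Hence $\cD_2$ is
metrically $\gamma$-tensorstable for every $\gamma$. For the tensor powers of
one operator, see \cite{am}, section 4.

\section{A remaining question}

By (\ref{lower}), (\ref{upper}) and maximality, the ideal $\cA^{\ast inj}$ of
theorem 4.1 is $\cL_2$ with an equivalent norm. We do not know whether
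condition (b) forces this norm to be $\bL_2$ itself.

\end{document}
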